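\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{IA}{Theorem \ref{spheres}}
\newtheorem*{IB}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\ov}{\overline}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ori}{\operatorname{or}}
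\newcommand{\Ker}{\operatorname{Ker}}

\title[Moduli spaces of points on spheres]{Cohomology and formality of moduli spaces\\ of points on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space of $\ell$ distinct points on $S^n$ up to M\"obius transformations is a higher-dimensional version of $M_{0,\ell}$, which for $n\geq3$ is in general neither a manifold nor a complex variety. We compute its rational cohomology, with and without compact supports, for all $\ell$ and $n$, and show that for $n\geq 3$ it is rationally a wedge of spheres. We also use the purity of torus quotients to prove that every quotient of a sphere by a linear action of a compact Lie group is formal. This settles problems of Botvinnik--Suciu and of Hughes--Swartz.
\end{abstract}

\maketitle

\section{Introduction}

Arnol'd's work on pure braid groups \cite{Arn} determines the cohomology of the moduli space $M_{0,\ell}$ of $\ell\geq3$ distinct labelled points on the Riemann sphere. Its Betti numbers $\beta_p$ are given by
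\begin{equation}\label{beta}
\sum_p\beta_pt^p=(1+2t)(1+3t)\cdots(1+(\ell-2)t),
\end{equation}
and logarithmic forms show that it is formal. The definition makes sense in any dimension. Denote by $\Mm_\ell(S^n)$ the quotient of the space of $\ell$ distinct labelled points on $S^n$ by the M\"obius group, and by $\Mm^+_\ell(S^n)$ its quotient by the orientation-preserving subgroup, so that $\Mm_\ell^+(S^2)=M_{0,\ell}$. Once one point is sent to infinity, these become the open subsets of Kendall's shape spaces \cite{KBCL} on which no two landmarks coincide.

The spaces $\Mm_\ell(S^n)$ have recently been studied by Botvinnik and Suciu \cite{BS}, who prove that they are contractible for $n\geq\ell-2$. They compute the compactly supported cohomology for $n\geq \ell-4$ and for $(\ell,n)=(8,3)$. For general $\ell$ and $n$ they obtain its low degrees and its Euler characteristic. Apart from the classical cases $n\leq2$, the remaining ones are left open, starting with $\Mm_9(S^3)$ and $\Mm_9(S^4)$. They also leave open the formality of the shape spaces $K_{n,d}$ in which these moduli spaces are embedded. In this paper we solve both problems for all values of the parameters, and we determine the rational homotopy type of the moduli spaces.

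\medskip

The cohomology of $M_{0,\ell}$ is governed by Hodge theory: each group is pure, and this accounts both for the degeneration of the spectral sequence that computes it and for its formality. When $n\geq3$ there is no Hodge theory to appeal to. Poincar\'e duality is also unavailable, because configurations lying on a subsphere have non-trivial stabilizers. The approach of \cite{BS} goes through a compactification of Deligne--Mumford type, whose cohomology is itself difficult to compute.

Weights do exist after passing to a maximal torus $T$. By Oliver's solution of the Conner conjecture, the rational cohomology of an orbit space of a compact Lie group is the Weyl invariant part of the cohomology of the orbit space of $T$. The quotient of a representation of $T$ has power maps, whose eigenvalues define weights on its cohomology. These weights are pure up to a shift by the rank of the action. It is well known that purity leads to formality (see \cite{Sul}, \cite{CH}), and a positive shift forces the cup product to vanish as well. We apply these weights to three families of orbit spaces.

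\subsection*{I. Spheres}
Let $V$ be an orthogonal representation of a compact Lie group $G$, with unit sphere $S(V)$. When $G$ is a torus, Hughes and Swartz \cite{HS} computed the homology of $S(V)/G$ and asked for its cohomology ring. Another example is the space
\[K_{n,d}=S(\RR^n\otimes\RR^d)/O(n)\]
of positive semidefinite forms on $\RR^d$ of trace one and rank at most $n$. It is shown to be formal in \cite{BS} when $n\leq3$ or $n\equiv0,1\pmod 4$. We say that a space is \emph{of wedge type} if it has the same rational model as a wedge of spheres (Definition \ref{wedgetype}). The following result covers both questions.

\begin{IA}
Let $G$ be a compact Lie group with maximal torus $T$, and let $V$ be an orthogonal representation of dimension at least $2$. Then $S(V)/G$ is formal. It is of wedge type, except possibly when $V^T=0$ and $T$ acts through a circle.
\end{IA}

\subsection*{II. Arrangements}
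A real hyperplane arrangement $\Aa$ gives, after tensoring with $\RR^n$, an arrangement of subspaces of codimension $n$. The group $O(n)$ acts on its complement $Y$. In Theorem \ref{arrangements} we express the cohomology of $Y/O(n)$ and of $Y/SO(n)$, with and without compact supports, in terms of the Orlik--Solomon algebra of $\Aa$. The main step is to show that, in each weight, the relevant spectral sequence is controlled by a single real or complex coordinate of $\RR^n$. The same comparison shows that these quotients are of wedge type when $n\geq3$.

\subsection*{III. Points on spheres}
The moduli spaces correspond to the braid arrangement. Write $P$ and $P_c$ for the Poincar\'e polynomials of ordinary and compactly supported cohomology. Given a sequence $a=(a_1,\dots,a_k)$, let $|a|=a_1+\dots+a_k$. Our main result is:

\begin{IB}
Let $\ell\geq3$ and $k\geq1$, and let $\beta_p$ be as in \eqref{beta}. If $n=2k$, the Poincar\'e polynomials of $\Mm_\ell(S^n)$ are
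\[P=1+\sum_a\beta_{a_k}\,t^{k+2|a|-a_k-1},\qquad
P_c=(\ell-2)!\,t^{\ell-3}+\sum_a\beta_{\ell-3-a_k}\,t^{\ell-4+k+2|a|-a_k}.\]
If $n=2k+1$, they are
\[P=1+\sum_a\Big(\sum_{p>a_k}\beta_p\Big)t^{k+2|a|},\qquad
P_c=(\ell-2)!\,t^{\ell-3}+\sum_a\Big(\sum_{p<\ell-3-a_k}\beta_p\Big)t^{\ell-3+k+2|a|}.\]
Here $a$ runs over the sequences $0<a_1<\dots<a_k$ of even integers. The same formulas hold for $\Mm_\ell^+(S^n)$, with $a$ running over the sequences $0<a_1<\dots<a_k$ of integers of equal parity. For $n\geq3$, both spaces are simply connected and have the rational homotopy type of a wedge of spheres.
\end{IB}

\medskip

Section \ref{secPrelim} recalls the reduction to a maximal torus and sets up two spectral sequences attached to an arrangement. In Section \ref{secWeights} we define weights on torus quotients, prove that they are pure and derive a formality criterion. The three families above are treated in Section \ref{secGeom}.

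\section{From compact Lie groups to tori}\label{secPrelim}

This section gathers the tools that we need from transformation groups, rational homotopy theory and arrangements. Cohomology has rational coefficients unless otherwise stated. Groups act on invariant, locally closed, semialgebraic subsets of orthogonal representations. The orbit spaces are then semialgebraic, so their sheaf cohomology and singular cohomology agree.

\subsection{Orbit spaces and Weyl invariants}
Let $G$ be a compact Lie group, not necessarily connected. Denote by $T$ a maximal torus, by $N$ its normalizer and by $W=N/T$ the Weyl group. We use the following case of the Conner conjecture, proved by Oliver (\cite{Oli}, see also \cite[Chapter IX]{May}): if a compact Lie group acts smoothly on a rationally acyclic closed manifold, then the orbit space is rationally acyclic. It has a standard consequence.

\begin{lemm}\label{weyl}
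For a $G$-space $Y$, the projection $Y/T\to Y/G$ induces isomorphisms
\[H^*(Y/G)\cong H^*(Y/T)^W\quad\text{ and }\quad H_c^*(Y/G)\cong H_c^*(Y/T)^W.\]
\end{lemm}

\begin{proof}
Since $N$ meets every component of $G$, we have $G/N=G^0/(N\cap G^0)$. This manifold is rationally acyclic, because $H^*(G^0/T)$ is the regular representation of the Weyl group of $G^0$. The map $\pi:Y/N\to Y/G$ is proper, and its fibre over the orbit of $y$ is $N\backslash G/G_y$. The fibres are rationally acyclic by Oliver's theorem, so $R\pi_*\QQ=\QQ$. Lastly, $Y/N$ is the quotient of $Y/T$ by the finite group $W$.
\end{proof}

\subsection{Spaces of wedge type}
Denote by $A_{PL}(X)$ Sullivan's commutative dg-algebra of polynomial forms on $X$.

\begin{defi}\label{wedgetype}
A connected space $X$ is \emph{of wedge type} if $A_{PL}(X)$ is quasi-isomorphic to an algebra $\QQ\oplus E$ with zero differential, where $E$ is positively graded and $E\cdot E=0$.
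\end{defi}

Such a space is formal, and all products of classes of positive degree vanish. Suspensions are of wedge type \cite[Proposition 13.9]{FHT}. It follows that a simply connected space of finite type is of wedge type if and only if it has the rational homotopy type of a wedge of spheres.

\begin{lemm}\label{transfer}
Let $f:X\to Z$ be a map of connected spaces.
\begin{enumerate}[(i)]
\item If $f^*$ is surjective in cohomology and $Z$ is of wedge type, then so is $X$.
\item If $f^*$ is injective in cohomology and $X$ is of wedge type, then so is $Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
We work in the homotopy category of commutative dg-algebras. In case (i), choose a graded subspace $E'\subseteq E$ which maps isomorphically onto $\widetilde H^*(X)$. The composition
\[\QQ\oplus E'\hookrightarrow\QQ\oplus E\simeq A_{PL}(Z)\to A_{PL}(X)\]
is then a quasi-isomorphism. In case (ii), choose a quotient $E\to E'$ onto which $\widetilde H^*(Z)$ maps isomorphically, and consider
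\[A_{PL}(Z)\to A_{PL}(X)\simeq\QQ\oplus E\to\QQ\oplus E'.\qedhere\]
\end{proof}

\subsection{Two spectral sequences}\label{secOS}
Let $U$ be a Euclidean space of dimension $d\geq1$. Let $\Aa$ be a finite set of linear hyperplanes of $U$ whose intersection is $0$. A \emph{flat} $F$ is an intersection of hyperplanes of $\Aa$, the case $F=U$ included, and its \emph{rank} $\rk F$ is its codimension.

We refer to \cite[Chapters 3 and 5]{OT} for the following facts. The Orlik--Solomon algebra $A$ of $\Aa$ over $\QQ$ is graded by flats:
\[A^p=\bigoplus_{\rk F=p}A_F.\]
It has a differential $\partial:A^p\to A^{p-1}$, which sends $A_F$ to the sum of the $A_{F'}$ with $F'\supset F$. For every flat $F\neq U$, the subcomplex $\bigoplus_{F'\supseteq F}A_{F'}$ is acyclic. In particular, $A$ itself is acyclic. Let
\[\ov A{}^p:=\Ker(\partial:A^p\to A^{p-1})\cong A^{p+1}/\partial A^{p+2}.\]
Then $\ov A{}^p$ is the $p$-th cohomology of the complement of the complexified arrangement in the projective space $\mathbb{P}(\CC\otimes U)$. It vanishes unless $0\leq p\leq d-1$, and
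\begin{equation}\label{dims}
\dim A^p=\dim\ov A{}^p+\dim\ov A{}^{p-1}.
\end{equation}

Now let $L$ be an orthogonal representation of a torus $T$. By a \emph{family} we mean a choice of an invariant subspace $L_F\subseteq L$ for each flat, such that $L_{F\cap F'}=L_F\cap L_{F'}$. Given a family, let
\[O=L\setminus\bigcup_{H\in\Aa}L_H\quad\text{ and }\quad Z=O\cap L_U.\]
The resolution used in the next proof is well known (see \cite{Loo}, \cite{Pet}).

\begin{lemm}\label{spectral}
A family gives two spectral sequences
\begin{align}
E_1^{p,q}&=\bigoplus_{\rk F=p}A_F^\vee\otimes H_c^q(L_F/T)\ \Longrightarrow\ H_c^{p+q}(Z/T),\tag{c}\\
E_1^{-p,q}&=\bigoplus_{\rk F=p}A_F\otimes H_c^q(L_F^\perp/T)\ \Longrightarrow\ H^{q-p}(O/T,(O\setminus Z)/T).\tag{o}
\end{align}
In both cases, $d_1$ is the tensor product of $\partial$, or of its transpose, with restriction to subspaces. If $L_F\subseteq L'_F$ for all $F$, there are morphisms of spectral sequences $(\mathrm{c}')\to(\mathrm{c})$ and $(\mathrm{o})\to(\mathrm{o}')$, given on the first page by restriction.
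\end{lemm}

\begin{proof}
For a locally closed invariant subset $C\subseteq L$, denote by $\QQ_C$ the constant sheaf on $C/T$, extended by zero to $L/T$. Consider the complex of sheaves
\[\Kk^p=\bigoplus_{\rk F=p}A_F^\vee\otimes\QQ_{L_F},\]
with differential given by the transpose of $\partial$ and by restriction. Its stalks vanish outside $L_U/T$. For $v\in L_U$, there is a smallest flat $F$ with $v\in L_F$, and the stalk at the orbit of $v$ is dual to $\bigoplus_{F'\supseteq F}A_{F'}$. This is acyclic unless $F=U$, that is, unless $v\in Z$. Hence $\Kk$ is a resolution of $\QQ_Z$.

Applying $R\Gamma_c$ gives (c). Applying $R\mathrm{Hom}(-,\QQ_L)$ gives a spectral sequence with the abutment of (o), whose first page involves the groups $H^q(L/T,(L\setminus L_F)/T)$. The inclusion of pairs
\[(L_F^\perp,L_F^\perp\setminus0)\hookrightarrow(L,L\setminus L_F)\]
is an equivariant homotopy equivalence, and $L_F^\perp/T$ is an open cone. These groups are therefore $H_c^q(L_F^\perp/T)$, and enlarging $L_F$ corresponds to restricting to a subspace of $L_F^\perp$. The last assertion follows from the restriction morphism $\Kk'\to\Kk$.
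\end{proof}

\section{Weights on torus quotients}\label{secWeights}

We show here that the cohomology of a linear torus quotient is pure up to a shift, and we draw the consequences for its rational homotopy type. We then make the weights explicit for the representations that arise from arrangements.

\subsection{Purity}
Let a torus $T$ act on $V=\CC^m$ through characters $\alpha_1,\dots,\alpha_m$. The \emph{rank} $r$ of the action is the rank of the group that they generate. Let $\psi:V\to V$ be given on each coordinate by $\rho e^{i\theta}\mapsto\rho e^{2i\theta}$. This map preserves the norm and satisfies $\psi(tv)=t^2\psi(v)$. It therefore descends to the quotients of $V$ and $S(V)$ by any closed subgroup of $T$. We say that a cohomology class has \emph{weight} $j$ if it lies in the generalized eigenspace of $\psi^*$ for the eigenvalue $2^j$.

The vanishing statement below is due to Hughes and Swartz \cite{HS}. We follow their induction, keeping track of weights.

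\begin{prop}\label{purity}
The group $H_c^q(V/T)$ vanishes unless $q=r+2j$ with $j\geq0$, and in that case it has weight $j$.
\end{prop}

\begin{proof}
The case $m=0$ is clear. For $m>0$, write $V=V'\oplus\CC$, where $T$ acts on $\CC$ by $\alpha_m$.

If $\alpha_m$ is trivial, then $V/T=V'/T\times\CC$. The class generating $H_c^2(\CC)$ has weight $1$, so the claim follows by induction.

If $V'$ has rank $r-1$, some circle in $T$ acts trivially on $V'$ and non-trivially on $\CC$. Then $V/T=V'/T\times[0,\infty)$, whose compactly supported cohomology is zero.

In the remaining case, $\alpha_m$ is non-trivial and $V'$ has rank $r$. The closed subspace $V'/T$ of $V/T$ satisfies the claim by induction. Its complement is
\[(V'\times\CC^*)/T\cong(V'/\Ker\alpha_m)\times\RR_{>0},\]
and $\psi$ is the identity on the second factor. The identity component $T'$ of $\Ker\alpha_m$ acts on $V'$ with rank $r-1$, and $H_c^*(V'/\Ker\alpha_m)$ is a $\psi^*$-stable subspace of $H_c^*(V'/T')$. By induction, the cohomology of the complement is thus concentrated in the degrees $(r-1)+2j+1$, where it has weight $j$. The long exact sequence in compactly supported cohomology finishes the proof.
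\end{proof}

\subsection{From purity to formality}
The use of eigenvalues to prove formality goes back to Sullivan \cite[Section 12]{Sul}. We need a variant in which degrees and weights differ by a positive shift.

\begin{prop}\label{criterion}
Let $X$ be a simply connected space of finite type, let $\psi:X\to X$ be a map and let $s\geq1$. Assume that $\widetilde H^q(X)$ vanishes unless $q=s+2j$ with $j\geq0$, and that $2^j$ is the only eigenvalue of $\psi^*$ on $\widetilde H^{s+2j}(X)$. Then $X$ is of wedge type.
\end{prop}

\begin{proof}
Lift $\psi$ to an endomorphism $\varphi$ of the minimal model $\Lambda Q$ of $X$. The exact sequences
\[H^q(X)\longrightarrow Q^q\longrightarrow H^{q+1}(\Lambda Q^{<q})\]
show, by induction on $q$, that all eigenvalues of $\varphi$ are powers of $2$. The generalized eigenspaces define a weight grading on $\Lambda Q$ which is compatible with the product and with the differential.

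Choose a contraction of the augmentation ideal onto $\widetilde H^*(X)$ that preserves weights. Homotopy transfer \cite[Section 10.3]{LV} gives $C_\infty$-operations $m_i$ on $\widetilde H^*(X)$, for $i\geq2$, of degree $2-i$ and weight $0$. For every non-zero homogeneous class, the degree minus twice the weight equals $s$. Hence $m_i\neq0$ would give
\[is+2-i=s,\quad\text{ that is, }\quad(i-1)(s-1)=-1,\]
which is impossible. All the $m_i$ therefore vanish, including $m_2$. In characteristic zero, commutative dg-algebras that are $C_\infty$-quasi-isomorphic are quasi-isomorphic \cite[Section 11.4]{LV}, and the result follows.
\end{proof}

\subsection{Weights of tensor representations}\label{secTensor}
Let $V=\CC^k\oplus\RR^\varepsilon$ with $\varepsilon\in\{0,1\}$, and let $T=(S^1)^k$ act on $\CC^k$ coordinatewise. If $n=2k+\varepsilon$, then $T$ is a maximal torus of $O(n)$. The Weyl group of $O(n)$ is generated by the permutations of the complex coordinates, by the conjugations $c_1,\dots,c_k$ of these coordinates and, when $\varepsilon=1$, by the reflection $c_0$ of the real coordinate. For a Euclidean space $B$ of dimension $e$, let
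\[\Gamma_V(B):=H_c^*((V\otimes B)/T)\quad\text{ and }\quad\ori(B):=H_c^e(B).\]
In particular, $\Gamma_V(0)=\QQ$.

\begin{lemm}\label{gamma}
If $e\geq1$, there are classes $x^a$ of degree $k+2|a|$ such that
\[\Gamma_V(B)=\bigoplus_{a\in\{1,\dots,e-1\}^k}x^a\otimes\ori(B)^{\otimes\varepsilon}.\]
They have the following properties:
\begin{enumerate}[(i)]
\item If $\varepsilon=0$ and $k\geq1$, restriction to a subspace $B'$ sends $x^a$ to $x^a$ when $\max a<\dim B'$, and to $0$ otherwise. If $\varepsilon=1$, restriction to any proper subspace is zero.
\item For $i\geq1$, the conjugation $c_i$ acts on the summand indexed by $a$ by $(-1)^{a_i}$. The reflection $c_0$ acts by $(-1)^e$. A permutation $\sigma$ sends $x^a$ to $\mathrm{sgn}(\sigma)x^{\sigma a}$.
\item Isometries of $B$ fix the classes $x^a$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $(V\otimes B)/T=C^k\times B^\varepsilon$, where $C$ is the open cone on $\mathbb{P}(\CC\otimes B)$. The group $H_c^*(C)=\widetilde H^{*-1}(\mathbb{P}(\CC\otimes B))$ has a basis given by the powers $x,\dots,x^{e-1}$ of the hyperplane class, where $x^j$ has degree $2j+1$. The hyperplane class is preserved by linear embeddings, and conjugation changes its sign. Everything now follows from the K\"unneth formula. The sign of $\sigma$ appears because the classes $x^j$ have odd degree.
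\end{proof}

The class $x^a$ has weight $a_i$ for the power map on the $i$-th coordinate. We will simply call $a$ its \emph{weight}. Taking Weyl invariants in Lemma \ref{gamma} recovers the Betti numbers of shape spaces, computed in \cite{KBCL} and in \cite[Theorem F]{BS}.

\section{Orbit spaces of spheres, arrangements and configurations}\label{secGeom}

We now prove the results stated in the introduction. In each case we work with the orbit space of a maximal torus, and then pass to the full group by means of Lemmas \ref{weyl} and \ref{transfer}. To check simple connectivity we use the following fact \cite[Corollary II.6.3]{Bre}: if a compact Lie group acts on a simply connected space with at least one connected orbit, then the orbit space is simply connected.

\subsection{Spheres: linear quotients and shape spaces}

\begin{theo}\label{spheres}
Let $G$ be a compact Lie group with maximal torus $T$, and let $V$ be an orthogonal representation of dimension at least $2$. Then $S(V)/G$ is formal. It is of wedge type, except possibly when $V^T=0$ and $T$ acts through a circle.
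\end{theo}

\begin{proof}
If $V^T\neq0$, then $S(V)/T$ is a suspension, so it is of wedge type. Otherwise, $V$ is a sum of non-trivial complex characters of $T$. Let $r\geq1$ be its rank. If $r\geq2$, the space $S(V)/T$ is simply connected and
\[\widetilde H^q(S(V)/T)\cong H_c^{q+1}(V/T),\]
compatibly with $\psi$. By Proposition \ref{purity}, we may apply Proposition \ref{criterion} with $s=r-1$, so $S(V)/T$ is again of wedge type. In both cases, $S(V)/G$ is of wedge type by Lemma \ref{weyl} and Lemma \ref{transfer}(ii).

If $V^T=0$ and $r=1$, then $S(V)/T$ is a weighted projective space, with cohomology $\QQ[u]/(u^m)$. The Weyl group acts on $u$ by signs. Hence the cohomology of $S(V)/G$ is of the form $\QQ[v]/(v^c)$, with $v$ of even degree. Any space with this cohomology is formal, since it has the model $\Lambda(v,w)$ with $dw=v^c$.
\end{proof}

The first corollary answers the question left open in \cite[Section 9.5]{BS}.

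\begin{coro}
The spaces $K_{n,d}$ are formal for all $n$ and $d$. For $n\geq3$ they have the rational homotopy type of a wedge of spheres, and so do Kendall's shape spaces $S(\RR^n\otimes\RR^d)/SO(n)$.
\end{coro}

\begin{proof}
The space $K_{1,1}$ is a point, and Theorem \ref{spheres} applies in all other cases. For $n\geq3$, either the torus has non-zero fixed vectors or it acts with rank at least $2$. Moreover, the orbit of a decomposable tensor is connected, so the quotients are simply connected.
\end{proof}

The second corollary solves Problem 1 of \cite{HS}. In the case excluded from its statement, the quotient is a weighted projective space, whose cohomology ring was determined by Kawasaki \cite{Kaw}.

\begin{coro}
Let a torus $T$ act linearly on $\CC^m$. Assume that the action has rank at least $2$ or has a non-zero fixed vector. Then all products in $\widetilde H^*(S^{2m-1}/T;\ZZ)$ vanish.
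\end{coro}

\begin{proof}
The integral cohomology is torsion free by \cite{HS}, and rational products vanish by Theorem \ref{spheres}.
\end{proof}

\subsection{Arrangements: orbit spaces of complements}
Let $\Aa$ be an arrangement in $U$ as in Section \ref{secOS}. For a Euclidean space $V$, let
\[Y(V):=(V\otimes U)\setminus\bigcup_{H\in\Aa}V\otimes H.\]
From now on we take $V=\RR^n=\CC^k\oplus\RR^\varepsilon$ with $k\geq1$, and we write $Y=Y(V)$. Apply Lemma \ref{spectral} to the family $L_F=V\otimes F$ in $L=V\otimes U$. This gives spectral sequences
\[\text{(c)}\quad\bigoplus_FA_F^\vee\otimes\Gamma_V(F)\Longrightarrow H_c^*(Y/T),\qquad\qquad
\text{(o)}\quad\bigoplus_FA_F\otimes\Gamma_V(F^\perp)\Longrightarrow H^*(Y/T).\]
The Weyl group and the finite group $\mathrm{Aut}(\Aa)$ of isometries of $U$ preserving $\Aa$ act on both of them.

In each spectral sequence, exactly one summand involves $\Gamma_V(0)$. We call it the \emph{corner term}. It is $(A^d)^\vee$ in bidegree $(d,0)$ for (c), and $\QQ$ in bidegree $(0,0)$ for (o). It lies in the last column, so it consists of permanent cycles.

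\begin{lemm}\label{second}
The second page of each spectral sequence is the sum of the corner term and of one summand for each weight $a\in\ZZ_{>0}^k$. With $\mu=\max a$, this summand and its total degree are as follows:
\[\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c}
&\textup{(c)}&\textup{(o)}\\\hline
\varepsilon=0&(\ov A{}^{d-1-\mu})^\vee,\ \text{ degree }d+k+2|a|-\mu-1&\ov A{}^{\mu},\ \text{ degree }k+2|a|-\mu-1\\
\varepsilon=1&\displaystyle\bigoplus_{\dim F>\mu}A_F^\vee\otimes\ori(F),\ \text{ degree }d+k+2|a|&\displaystyle\bigoplus_{\rk F>\mu}A_F\otimes\ori(F^\perp),\ \text{ degree }k+2|a|
\end{array}\]
\end{lemm}

\begin{proof}
If $\varepsilon=1$, then $d_1=0$ by Lemma \ref{gamma}(i), and the table just lists the terms of the first page. If $\varepsilon=0$, the same lemma shows that $(E_1,d_1)$ is the direct sum of the corner term and of one subcomplex for each weight $a$, lying in the row $k+2|a|$. For (c), this subcomplex is the dual of
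\[A^{d-1-\mu}\stackrel{\partial}{\longrightarrow}\cdots\stackrel{\partial}{\longrightarrow}A^0,\]
and for (o) it is
\[A^d\stackrel{\partial}{\longrightarrow}\cdots\stackrel{\partial}{\longrightarrow}A^{\mu+1}.\]
Since $A$ is acyclic, the only homology of the first complex is the kernel $\ov A{}^{d-1-\mu}$ at its left end. The only homology of the second one is the cokernel $\ov A{}^\mu$ at its right end.
\end{proof}

To control the higher differentials, we single out one coordinate. An \emph{axis} of $V$ is the summand $\RR$ if $\varepsilon=1$, and any of the $k$ summands $\CC$ if $\varepsilon=0$. An axis $V'$ gives decompositions $V=V'\oplus V''$ and $T=T'\times T''$, and $Y(V')$ is a closed subset of $Y$.

\begin{prop}\label{degeneration}
Both spectral sequences degenerate at the second page. Moreover, for $q>0$ the natural map
\[\bigoplus_{V'}H^q\big(Y/T,(Y\setminus Y(V'))/T\big)\longrightarrow H^q(Y/T)\]
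is surjective, where $V'$ runs over the axes of $V$.
\end{prop}

\begin{proof}
Fix an axis $V'$. We define an auxiliary spectral sequence for each of (c) and (o), by applying Lemma \ref{spectral} to the families
\[(V'\otimes F)\oplus(V''\otimes U)\ \supseteq\ V\otimes F\qquad\text{ and }\qquad V'\otimes F\ \subseteq\ V\otimes F\]
respectively. In both cases, the auxiliary spectral sequence maps to the original one. The orthogonal complement of $V'\otimes F$ is $(V'\otimes F^\perp)\oplus(V''\otimes U)$. So in both cases, the auxiliary complex $(E_1,d_1)$ is the one associated with $V'$, tensored with $\Gamma_{V''}(U)$. By the K\"unneth formula and excision, the abutments are
\[H_c^*(Y(V')/T')\otimes\Gamma_{V''}(U)\]
and
\[H^*\big(Y/T,(Y\setminus Y(V'))/T\big)\cong H^*(Y(V')/T')\otimes\Gamma_{V''}(U).\]
In the second case, the map on abutments is the one in the statement.

We claim that the auxiliary spectral sequences degenerate at the second page. If $V'=\RR$, all total degrees on the first page have the parity of $d+k$ for (c) and of $k$ for (o), so there are no differentials. If $V'=\CC$, then $Y(V')/T'$ is the product of $\RR_{>0}$ with the projective complement of the complexified arrangement. By Poincar\'e duality, its ordinary and compactly supported cohomologies both have total dimension $\dim\ov A$. By Lemma \ref{second} for $k=1$ and by \eqref{dims}, this is also the total dimension of both second pages associated with $V'$. The claim follows by counting dimensions.

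We now compare second pages. If $\varepsilon=1$, the comparison map is the restriction from $\Gamma_{V''}(U)$ to $\Gamma_{V''}(F)$, or to $\Gamma_{V''}(F^\perp)$, tensored with the identity. By Lemma \ref{gamma}(i), it is onto every summand other than the corner term.

If $\varepsilon=0$, take a weight $a$ and choose the $i$-th axis, where $a_i=\max a$. The auxiliary subcomplex of weight $a$ involves the flats with $\dim F>a_i$ for (c), and those with $\rk F>a_i$ for (o). If there are any such flats, then $a_j\leq a_i<d$ for all $j$, so the factor $\Gamma_{V''}(U)$ imposes no further condition. These are exactly the flats occurring in the original subcomplex of weight $a$, and the comparison map is an isomorphism between the two subcomplexes.

Thus the second page of (c), and that of (o), is spanned by the corner term and by images of permanent cycles. All higher differentials therefore vanish. The corner term of (o) has degree $0$, so in positive degrees the sum of the comparison maps is onto the last page. It is then also onto the abutment.
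\end{proof}

For $G=SO(n)$, call a sequence $0<a_1<\dots<a_k$ \emph{admissible} if all its terms have the same parity. For $G=O(n)$, call it admissible if all its terms are even. We write $E\{q\}$ for the vector space $E$ placed in degree $q$.

\begin{theo}\label{arrangements}
Let $n=2k+\varepsilon\geq2$ and let $G$ be $SO(n)$ or $O(n)$. The following are isomorphisms of graded representations of $\mathrm{Aut}(\Aa)$, where $a$ runs over the admissible sequences.
\begin{enumerate}[(1)]
\item If $n$ is even, then
\begin{align*}
\widetilde H^*(Y/G)&\cong\bigoplus_a\ov A{}^{a_k}\{k+2|a|-a_k-1\},\\
H_c^*(Y/G)&\cong(A^d)^\vee\{d\}\oplus\bigoplus_a(\ov A{}^{d-1-a_k})^\vee\{d+k+2|a|-a_k-1\}.
\end{align*}
\item If $n$ is odd, then
\begin{align*}
\widetilde H^*(Y/G)&\cong\bigoplus_a\ \bigoplus_{\rk F-a_k\in2\ZZ_{>0}}\big(A_F\otimes\ori(F^\perp)\big)\{k+2|a|\},\\
H_c^*(Y/G)&\cong(A^d)^\vee\{d\}\oplus\bigoplus_a\ \bigoplus_{\dim F-a_k\in2\ZZ_{>0}}\big(A_F^\vee\otimes\ori(F)\big)\{d+k+2|a|\}.
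\end{align*}
\end{enumerate}
Moreover, if $n\geq3$, then $Y/G$ is simply connected and has the rational homotopy type of a wedge of spheres.
\end{theo}

\begin{proof}
Rational representations of the finite group $W\times\mathrm{Aut}(\Aa)$ are semisimple. By Lemma \ref{weyl} and Proposition \ref{degeneration}, it is therefore enough to compute the $W$-invariants of the second pages in Lemma \ref{second}. The corner terms are invariant. For the other summands we use Lemma \ref{gamma}(ii).

A permutation carries the summand of weight $a$ to the summand of the permuted weight, multiplied by its sign. An orbit of weights thus contributes one copy of the summand if the $a_i$ are distinct, and nothing otherwise. We may assume that $a_1<\dots<a_k$, so that $\mu=a_k$.

Besides permutations, the Weyl group of $SO(2k)$ is generated by the elements $c_ic_j$. These force the $a_i$ to have the same parity. The Weyl group of $SO(2k+1)$ is generated by permutations and by the elements $c_0c_i$. These force every $a_i$ to have the parity of $\dim F$ for (c), and of $\rk F$ for (o). Passing from $SO(n)$ to $O(n)$ adds the generator $c_1$, which forces the $a_i$ to be even. This proves (1) and (2).

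Assume now that $n\geq3$, so that $V''\neq0$ for every axis $V'$. Given $y'\in V'\otimes U$, let $\delta(y')$ be its distance to the union of the subspaces $V'\otimes H$. Define
\[D(V'):=\{(y',y'')\in Y(V')\times(V''\otimes U)\ :\ |y''|\leq\delta(y')\}.\]
This is a $T$-invariant trivial disc bundle over $Y(V')$, contained in $Y$. It is closed in $Y$: a point with $|y''|\leq\delta(y')=0$ belongs to some $V\otimes H$. The open disc bundles of distinct axes are disjoint, because on each of them $|y''|<\delta(y')\leq|y'|$. Collapsing the complement of these open disc bundles gives a map
\[f:Y/T\longrightarrow\bigvee_{V'}\ \big(Y(V')/T'\big)_+\wedge\big((V''\otimes U)/T''\big)^+,\]
where the superscript $+$ denotes one-point compactification. The last factor is the suspension of $S(V''\otimes U)/T''$, so the target of $f$ has the homotopy type of a suspension. By excision, $f^*$ is the map of Proposition \ref{degeneration} in positive degrees, so it is surjective. Lemma \ref{transfer}(i) shows that $Y/T$ is of wedge type. By Lemma \ref{weyl} and Lemma \ref{transfer}(ii), so is $Y/G$.

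Lastly, $Y$ is simply connected, since it is the complement of finitely many subspaces of codimension $n\geq3$. It contains decomposable tensors, whose orbits are connected. Hence $Y/G$ is simply connected.
\end{proof}

\subsection{Points on spheres: the moduli spaces of Botvinnik--Suciu}
Let $\ell\geq3$. Take $U=\{u\in\RR^{\ell-1}:\sum u_i=0\}$, and let $\Aa$ be the braid arrangement, formed by the hyperplanes $u_i=u_j$. Then $d=\ell-2$, and $Y$ is the space of configurations of $\ell-1$ distinct points of $\RR^n$ with centre of mass at the origin. The M\"obius group is transitive on $S^n$, and the stabilizer of $\infty$ is the group of similarities of $\RR^n$. Sending the last point to $\infty$ thus gives homeomorphisms
\begin{equation}\label{identify}
Y/O(n)\cong\Mm_\ell(S^n)\times\RR_{>0}\quad\text{ and }\quad Y/SO(n)\cong\Mm^+_\ell(S^n)\times\RR_{>0},
\end{equation}
compatible with the action of the symmetric group $S_{\ell-1}$. In particular, the projective complement of the complexified arrangement is $M_{0,\ell}$, and $\dim\ov A{}^p=\beta_p$.

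\begin{theo}\label{main}
Let $\ell\geq3$ and $k\geq1$, and let $\beta_p$ be as in \eqref{beta}. If $n=2k$, the Poincar\'e polynomials of $\Mm_\ell(S^n)$ are
\[P=1+\sum_a\beta_{a_k}\,t^{k+2|a|-a_k-1},\qquad
P_c=(\ell-2)!\,t^{\ell-3}+\sum_a\beta_{\ell-3-a_k}\,t^{\ell-4+k+2|a|-a_k}.\]
If $n=2k+1$, they are
\[P=1+\sum_a\Big(\sum_{p>a_k}\beta_p\Big)t^{k+2|a|},\qquad
P_c=(\ell-2)!\,t^{\ell-3}+\sum_a\Big(\sum_{p<\ell-3-a_k}\beta_p\Big)t^{\ell-3+k+2|a|}.\]
Here $a$ runs over the sequences $0<a_1<\dots<a_k$ of even integers. The same formulas hold for $\Mm_\ell^+(S^n)$, with $a$ running over the sequences $0<a_1<\dots<a_k$ of integers of equal parity. For $n\geq3$, both spaces are simply connected and have the rational homotopy type of a wedge of spheres.
\end{theo}

\begin{proof}
We combine \eqref{identify} with Theorem \ref{arrangements}. Removing the factor $\RR_{>0}$ does not change the homotopy type, and it lowers the degrees in compactly supported cohomology by one. By \eqref{dims} we have $\dim A^d=\beta_{\ell-3}=(\ell-2)!$, which gives the formulas for $n$ even. For $n$ odd, \eqref{dims} also gives
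\[\sum_{j\geq1}\dim A^{a_k+2j}=\sum_{p>a_k}\beta_p\quad\text{ and }\quad\sum_{j\geq1}\dim A^{d-a_k-2j}=\sum_{p<d-1-a_k}\beta_p.\qedhere\]
\end{proof}

It follows that, for $n\geq3$, the rational homotopy Lie algebra of $\Mm_\ell(S^n)$ is free on the desuspension of its reduced homology. The theorem therefore determines all the rational homotopy groups. If $\ell\geq n+3$, the first non-zero one comes from $a=(2,4,\dots,2k)$ and lies in degree $\binom{n+1}{2}-1$.

\begin{exam}
Let $\ell=n+4$. Only the sequence $a=(2,4,\dots,2k)$ contributes to the compactly supported cohomology of $\Mm_\ell(S^n)$, and it does so in degree $\binom{n+2}{2}-1$. Its contribution has dimension $\beta_1=\ell(\ell-3)/2$ when $n$ is even, and $\beta_0+\beta_1=\binom{\ell-1}{2}$ when $n$ is odd. These are the dimensions found in \cite[Theorem E]{BS}.
\end{exam}

\begin{exam}
The first two cases left open in \cite{BS} have $\ell=9$, for which
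\[(\beta_0,\dots,\beta_6)=(1,\,27,\,295,\,1665,\,5104,\,8028,\,5040).\]
The sequences that contribute are $(2)$ and $(4)$ when $n=3$, and $(2,4)$, $(2,6)$ and $(4,6)$ when $n=4$. We get:
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
&P_c&P\\\hline
\Mm_9(S^3)&5040\,t^6+1988\,t^{11}+28\,t^{15}&1+19837\,t^5+13068\,t^9\\
\Mm_9(S^4)&5040\,t^6+295\,t^{15}+t^{17}+t^{21}&1+5104\,t^9+5040\,t^{11}+5040\,t^{15}
\end{array}\]
The compactly supported Euler characteristics are $3024$ and $4743$, in agreement with \cite[Theorem C]{BS}.
\end{exam}

\begin{rema}
Theorem \ref{arrangements} describes the cohomology of the moduli spaces as a representation of $S_{\ell-1}$. Since one point has been sent to infinity, it does not describe the action of the full group $S_\ell$, which is obtained in \cite{BS} for the compactly supported cohomology in the cases treated there. We also leave untouched the questions of \cite{BS} on the Deligne--Mumford type compactification of $\Mm_\ell(S^n)$, in which each bubble is taken modulo its own M\"obius group.
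\end{rema}

\end{document}
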